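\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{application}{Application}

\newcommand{\N}{\mathbb N}
\newcommand{\sV}{{}^{*}V}
\newcommand{\sN}{{}^{*}\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathfrak M}
\newcommand{\IP}{I\!P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\quad$\square$\medskip}

\begin{document}

\begin{center}
{\bf\large Loeb Measure With And Without The Isomorphism Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
In \S1 we show that an atomless infinite Loeb measure always has a locally
null set of infinite outer measure. Jin and Shelah derived this from the
isomorphism property; it turns out to hold in every nonstandard universe.
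In \S2 we prove that the measure--preserving images of Loeb probability
spaces, and even of ultraproducts of finite sets, are exactly the countably
compact probability spaces. The applications in \S3 concern two theorems
that the isomorphism property does not give. In particular, the lifting
theorem for arbitrary metric spaces holds in all $\aleph_1$--saturated
universes if and only if there is no measurable cardinal.
\end{quote}

\section{Introduction}

Throughout, $V$ is a superstructure containing the reals and $\sV$ is a
nonstandard universe over $V$, as in [CK, \S4.4]. Background on Loeb measure
can be found in [SB].

Some basic facts about Loeb measure have been proved only in specially built
universes. Stroyan and Bayod [SB, Theorem 1.2.12(e)] obtained the following
one in polyenlargements.

\begin{quote}
($\dagger$) An infinite Loeb measure space contains a set of infinite outer
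measure whose trace on each set of finite measure is null.
\end{quote}

Stroyan asked for a general property of $\sV$ that would account for
($\dagger$); see [R1]. The main candidate was the isomorphism property of
Henson [H]. A first--order structure is {\em internally presented} if its
base set and the interpretations of all its symbols are internal. The universe
satisfies $\IP_\theta$ if elementarily equivalent internally presented
structures, in any language of fewer than $\theta$ symbols, are isomorphic.

Ross [R1] deduced ($\dagger$) from the special model axiom, which is stronger,
and asked which consequences of that axiom already follow from the isomorphism
property. Jin and Keisler [JK] found ultrapowers in which ($\dagger$) holds.
Finally Jin and Shelah [JS1] deduced ($\dagger$) from $\IP_{\aleph_0}$, by
way of their characterization of that property through second--order types.
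These results leave open whether any hypothesis on the universe is needed.

A second question is which measures the Loeb construction can represent.
Anderson [A] showed that every Radon probability measure is an image of a Loeb
measure. Ross [R2] extended this to measures that are inner regular with
respect to a compact class, and Aldaz [Al] studied a standard part map for
abstract measures. In the other direction, a theorem of Pachl [Pa] implies that
every image of a Loeb probability measure is countably compact. As we shall
see, there are countably compact measures that no highly saturated universe
can represent.

Two further theorems on Loeb probability spaces have been proved from strong
hypotheses. Under a set--theoretic condition on the universe, Ross [R3] showed
that a point--finite family of null sets has null union whenever all its
subfamilies have measurable unions. He concluded that every Loeb measurable
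function into a metric space has a lifting. Under the $\aleph_1$--special
model axiom, Jin [J] showed that every automorphism of a Loeb algebra is
induced by a point automorphism.

We determine here what saturation and the isomorphism property contribute in
each case. In \S1 we prove ($\dagger$) for atomless measures in every
nonstandard universe, with no saturation at all. We also show that, if atoms are allowed,
no amount of saturation is enough. In \S2 we prove that every countably compact
probability space is an image of a Loeb space. The universes built for this
purpose can be ultrapowers, or can satisfy the isomorphism property. In \S3 we
show that Ross's theorem follows from $\theta$--saturation, or from
$\IP_\theta$, exactly when no cardinal $\geq\theta$ is measurable, and that
Jin's theorem does not follow from any $\IP_\theta$.

We work in ZFC. The letter $\theta$ denotes a regular uncountable cardinal, and
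$\lambda$ a cardinal $\geq\theta$. A universe is $\theta$--saturated if every
family of fewer than $\theta$ internal sets with the finite intersection
property has a common point. We write $|A|$ for external and $\#A$ for internal
cardinality, and identify $n\in\sN$ with $\{0,\dots,n-1\}$.

\section{Infinite Loeb spaces in arbitrary universes}

In this section we assume only that $\sN\neq\N$. Let $\B$ be an internal
algebra of subsets of $\Omega$, and let $\mu:\B\to{}^{*}[0,\infty)$ be an
internal finitely additive measure. By transfer, $\B$ is closed under
$^{*}$finite unions and $\mu$ is $^{*}$finitely additive. Call $\mu$
{\em atomless} if, for every positive $n\in\N$, each member of $\B$ of finite
measure is a union of finitely many members of $\B$ of measure less than $1/n$.
This holds, for example, for every measure on a hyperfinite set that is given by
infinitesimal weights.

\begin{theorem}
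Let $\sV$ be any nonstandard universe. If $\mu$ is atomless and $\mu(\Omega)$
is infinite, then there is $S\subseteq\Omega$ such that

(1) every $D\in\B$ that contains $S$ has infinite measure,

(2) for every $D\in\B$ of finite measure, $S\cap D$ is contained in a member of
$\B$ of infinitesimal measure.
\end{theorem}

\head{Proof:}
Suppose first that some $r\in\N$ bounds all finite values of $\mu$. The values
that are $\leq r$ form an internal set, so one of them, say $\mu(D_0)$, is
infinitely close to their supremum. If $\mu(D)$ is finite, then
$\mu(D\cup D_0)\leq r$, and so $\mu(D\smallsetminus D_0)$ is infinitesimal. In
this case $S=\Omega\smallsetminus D_0$ works.

Assume now that $\mu$ has arbitrarily large finite values. Consider this
internal property of a positive $H\in\sN$:

\begin{quote}
for each $k$ with $1\leq k\leq H$ there is an internal sequence of $2^H$
disjoint members of $\B$, each of measure between $1/k^2$ and $2/k^2$.
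\end{quote}

\noindent Every standard $H$ has it. Indeed, we can cut a set of finite measure
$\geq 2^{H+1}$ into finitely many pieces of measure less than $1/H^2$ and
collect the pieces into groups. By overspill we fix an infinite $H$ with this
property.

Call a subset of $H$ {\em $m$--small} if it is contained in an internal set with
at most $m$ elements. Let $\kappa$ be the least cardinality of a subset of $H$
that fails to be $m$--small for some infinite $m$. The set $H$ itself shows that
$\kappa$ exists, and $\kappa$ is clearly infinite. Fix
$A=\{a_\xi:\xi<\kappa\}\subseteq H$ and an infinite $m$ such that $A$ is not
$m$--small. Note that $m<H$. Choose an infinite $k$ with $k^4\leq m$. The
minimality of $\kappa$ gives
\[
(*)\qquad\text{every subset of $H$ of cardinality less than $\kappa$ is
$k$--small.}
\]

Let $T$ be the set of internal subsets of $H$ with at most $k$ elements. As
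$\#T\leq2^H$, there is an internal family $\langle C_t:t\in T\rangle$ of
disjoint members of $\B$ with $1/k^2\leq\mu(C_t)\leq2/k^2$. For each
$\xi<\kappa$, use $(*)$ to choose $t_\xi\in T$ containing
$\{a_\eta:\eta\leq\xi\}$. Put
\[S=\bigcup_{\xi<\kappa}C_{t_\xi}.\]

\head{Claim 1:} If $S\subseteq D\in\B$, then $\mu(D)>k$.

Proof of Claim 1:\quad The set $W=\{t\in T:C_t\subseteq D\}$ is internal and
contains every $t_\xi$. So $A\subseteq\bigcup W$, and hence
$k\cdot\#W>m\geq k^4$. It follows that $\mu(D)\geq\#W/k^2>k$.

\head{Claim 2:} If $D\in\B$ and $\mu(D)\leq k$, then $S\cap D$ is contained in
a member of $\B$ of measure at most $5/k$.

Proof of Claim 2:\quad For internal $W\subseteq T$ let
\[w(W)=\mu\Bigl(D\cap\bigcup_{t\in W}C_t\Bigr).\]
This is an internal measure on $T$. Its total mass is at most $k$, and each
point has mass at most $2/k^2$. It is enough to find an internal $W$ that
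contains every $t_\xi$ and has $w(W)\leq5/k$.

For $a\in H$ let $T_a=\{t\in T:a\in t\}$. Each $t$ belongs to at most $k$ of
these sets, so
\[\sum_{a\in H}w(T_a)\leq k\cdot w(T)\leq k^2.\]
Thus the internal set $\{a:w(T_a)>1/k\}$ has at most $k^3$ elements, and it
cannot contain $A$. Fix $\eta<\kappa$ with $w(T_{a_\eta})\leq1/k$. The set
$T_{a_\eta}$ contains $t_\xi$ for every $\xi\geq\eta$.

To deal with the indices below $\eta$, run through $T$ in an internal order
and close a block whenever its mass reaches $2/k^2$. This gives an internal
partition $\langle W_i:i<l\rangle$ of $T$ with $w(W_i)\leq4/k^2$ and
$l\leq k^3/2+1<H$. Fewer than $\kappa$ blocks contain some $t_\xi$ with
$\xi<\eta$. By $(*)$, their indices lie in an internal set $J\subseteq l$ with
$\#J\leq k$. Now $W=T_{a_\eta}\cup\bigcup_{i\in J}W_i$ contains every $t_\xi$,
and $w(W)\leq1/k+4/k$.

\medskip

Since $k$ is infinite, the claims give (1) and (2).\done

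\head{Remarks:}
(1) In an $\aleph_1$--saturated universe, $S$ is Carath\'eodory measurable, has
infinite measure, and has no subset of finite positive measure. So an atomless
infinite Loeb measure is never semifinite.

(2) The idea of coding the initial segments of a smallest large set comes from
Grzegorek's construction [G] of a universally null set. That construction is
used in [F1, \S439] to show that linear Hausdorff measure in the plane is not
semifinite. Here we also minimize over the scale $m$. This makes a single
cardinal serve at the two scales $k$ and $k^4$, and it removes the need for
saturation.

(3) Application 1 of [JS1] assumes only that singletons have infinitesimal
measure, which allows atoms that are not points. In that generality the
conclusion fails in some $\theta$--saturated universe, for every $\theta$. Start
with a universe in which $\sN$ has cofinality $(2^\theta)^+$, and take its
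ultrapower by a good countably incomplete ultrafilter on $\theta$. The result is
$\theta$--saturated [CK, \S6.1], and $\sN$ keeps its cofinality. Any infinite $H$
represented by a function $\theta\to\N$ has $|H|\leq2^\theta$. Let
$\Omega=H\times\sN$. Let $\B$ consist of the internal sets each of whose columns
is $^{*}$finite or $^{*}$cofinite, and let $\mu$ count the $^{*}$cofinite
columns. If $S$ has null trace on every column, then every column of $S$ is
bounded. The $|H|$ bounds have a common bound $b$, so $S$ lies in the set
$H\times b$, which has measure $0$.

\section{Characterization of the images of Loeb spaces}

From now on all universes are $\aleph_1$--saturated. A {\em Loeb space} is the
complete probability space $(\Omega,L(\B),\mu_L)$ generated by an internal
probability space $(\Omega,\B,\mu)$. Recall that $\mu_L$ is inner regular with
respect to $\B$, and that each measurable set differs from a member of $\B$ by
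a null set.

Let $(Y,\Sigma,\nu)$ be a probability space. A class $\K\subseteq\Sigma$ is
{\em $\theta$--compact} if each subfamily of size less than $\theta$ with the
finite intersection property has a common point. The space is
{\em $\theta$--compact} if $\nu$ is inner regular with respect to such a class,
and {\em countably compact} if it is $\aleph_1$--compact. Thus a Loeb space in a
$\theta$--saturated universe is $\theta$--compact. We call $Y$ an {\em image}
of a probability space $\Omega$ if there is $f:\Omega\to Y$ such that
$f^{-1}[E]$ is measurable, with measure $\nu(E)$, for all $E\in\Sigma$. We write
$E^\bullet$ for the class of $E$ in the measure algebra. The map $f$
{\em induces} the homomorphism $E^\bullet\mapsto f^{-1}[E]^\bullet$.

\head{Main Theorem}
{\em For a probability space $Y$, the following conditions are equivalent:

(1) $Y$ is countably compact,

(2) $Y$ is an image of a Loeb space in some nonstandard universe,

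(3) $Y$ is an image of an ultraproduct of finite sets, taken with the Loeb
measure of the normalized counting measure,

(4) there is a nonstandard universe satisfying $\IP_{\aleph_1}$ in which $Y$ is
an image of every atomless Loeb space.}

\medskip

We use the following known results. Let $\mathfrak B_\lambda$ be the measure
algebra of $\{0,1\}^\lambda$.

\medskip

{\em Fact 1} (Maharam; see [F1, Chapter 33]). A probability algebra of Maharam
type at most $\lambda$ has a measure--preserving embedding into
$\mathfrak B_\lambda$. It is isomorphic to $\mathfrak B_\lambda$ if all its
nonzero principal ideals have type $\lambda$.

{\em Fact 2} (von Neumann, Maharam; see [F1, \S341]). A complete probability
space has a Boolean homomorphism $\rho$ from its measure algebra into its
$\sigma$--algebra such that $\rho(e)^\bullet=e$ for all $e$.

{\em Fact 3} ([Pa]; see [F1, 452R]). An image of a countably compact probability
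space is countably compact.

{\em Fact 4} ([EK]). An infinite set $I$ carries $2^{|I|}$ functions into $\N$
such that any finitely many of them take any prescribed values at some common
point. If $\chi$ is infinite and $\chi^{\aleph_0}=\chi$, then some subset of
$\{0,1\}^{2^\chi}$ of size $\chi$ realizes every assignment of values to
countably many coordinates.

{\em Fact 5} ([Pe]). Every continuous action of
$\operatorname{Aut}(\mathbb Q,<)$ on a nonempty compact Hausdorff space has a
fixed point. Here the pointwise stabilizers of finite sets form a neighborhood
base at the identity.

\medskip

The proof of the Main Theorem is divided among Theorems 2, 3 and 4. The first
produces point maps from a family of null sets, and the other two produce
universes in which such families exist. A {\em $(\theta,\lambda)$--cover} of a
probability space is a sequence $\langle Z_j:j<\lambda\rangle$ of null sets such
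that each point belongs to $Z_j$ for all but fewer than $\theta$ indices $j$.

\begin{theorem}
Let $\Omega$ be a complete probability space with a $(\theta,\lambda)$--cover.
Let $(Y,\Sigma,\nu)$ be a probability space that is inner regular with respect to a
$\theta$--compact class $\K$ with $|\K|\leq\lambda$. Then every
measure--preserving homomorphism $\pi$ from the measure algebra of $Y$ to that
of $\Omega$ is induced by a map $f:\Omega\to Y$.
\end{theorem}

\head{Proof:}
Index part of the cover as $\langle Z_K:K\in\K\rangle$, and take $\rho$ from
Fact 2. For $x\in\Omega$ let
\[\K_x=\{K\in\K:x\in\rho(\pi(K^\bullet))\smallsetminus Z_K\}.\]
Then $|\K_x|<\theta$. If $K_1,\dots,K_n\in\K_x$, then $x$ lies in
$\rho(\pi((K_1\cap\dots\cap K_n)^\bullet))$, so $K_1\cap\dots\cap K_n$ has
positive measure. Hence we can choose $f(x)\in Y$ belonging to every member of
$\K_x$.

For $K\in\K$ we now have
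$f^{-1}[K]\supseteq\rho(\pi(K^\bullet))\smallsetminus Z_K$. Any $E\in\Sigma$
contains a countable union of members of $\K$ that has measure $\nu(E)$. So
$f^{-1}[E]$ contains a representative of $\pi(E^\bullet)$. Likewise its
complement contains a representative of the complement of $\pi(E^\bullet)$. By
completeness, $f^{-1}[E]$ is measurable and represents $\pi(E^\bullet)$.\done

Our covers will come from a combinatorial property of the universe. A set
{\em separates} a pair if it contains exactly one of its two members. An
internal set $A$ {\em has $(\theta,\lambda)$--twins} if there are pairs
$(a_j,b_j)$ of elements of $A$, for $j<\lambda$, such that $a_j\neq b_j$ and

\begin{quote}
every internal set separates $(a_j,b_j)$ for fewer than $\theta$ indices $j$.
\end{quote}

\noindent Applying this to singletons, we see that $|A|\geq\lambda$.

Let $n\in\sN$ be infinite. A {\em random $n\times n$ matrix} on
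$(\Omega,\B,\mu)$ is an internal map $x\mapsto(x(a,i))_{a,i<n}$ from $\Omega$ to
$\{0,1\}^{n\times n}$, with fibers in $\B$, whose distribution is infinitely
close to the uniform one in total variation. Every atomless Loeb space carries
one for some infinite $n$. Indeed, for each standard $n>0$ there is such a map
with error less than $1/n$, and overspill applies.

\begin{lemma}
Suppose $n$ has $(\theta,\lambda)$--twins and the Loeb space $\Omega$ carries a
random $n\times n$ matrix. Then $\Omega$ has a $(\theta,\lambda)$--cover, and
every $\theta$--compact probability space $(Y,\Sigma,\nu)$ with
$|\Sigma|\leq\lambda$ is an image of $\Omega$.
\end{lemma}

\head{Proof:}
Let
\[Z_j=\{x\in\Omega:x(a_j,i)=x(b_j,i)\text{ for all }i\in\N\}.\]
The first $k$ of these equations define a set of Loeb measure $2^{-k}$, so $Z_j$
is null. If $x\notin Z_j$, then $(a_j,b_j)$ is separated by one of the countably
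many internal sets $\{a<n:x(a,i)=1\}$, $i\in\N$. For a given $x$ this happens
for fewer than $\theta$ indices $j$. So the $Z_j$ form a
$(\theta,\lambda)$--cover.

The sets $\{x:x(a,0)=1\}$, $a<n$, are independent and have Loeb measure $1/2$.
As $|n|\geq\lambda$, the measure algebra of $\Omega$ contains a copy of
$\mathfrak B_\lambda$. By Fact 1 it contains a copy of the measure algebra of
$Y$, and Theorem 2 applies.\done

\begin{theorem}
Every infinite set $I$ carries an ultrafilter $U$ such that the ultrapower of
$V$ by $U$ is $\aleph_1$--saturated and some $n\in\sN$ has
$(\aleph_1,2^{|I|})$--twins.
\end{theorem}

\head{Proof:}
Let $\lambda=2^{|I|}$ and $P=\{(a,b)\in\N^2:a\neq b\}$. Give $P$ a probability
measure in which every point has positive mass. Give $P^\lambda$ the product
measure on the product $\sigma$--algebra, and let $\mathfrak C$ be its measure
algebra.

A {\em name} is a sequence $x=\langle X_k:k\in\N\rangle$ of measurable subsets
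of $P^\lambda$. Its value at $z\in P^\lambda$ is $x(z)=\{k\in\N:z\in X_k\}$. The
name is {\em $j$--free} if $x(z)$ does not depend on the coordinate $z_j$. Each
name is $j$--free for all but countably many $j$. Consider the measurable sets
\[R(x,j)=\{z\in P^\lambda:x(z)\text{ does not separate the pair }z_j\}.\]

\head{Claim:} If $x_l$ is $j_l$--free for $l=1,\dots,s$, then
$\bigcap_{l=1}^sR(x_l,j_l)$ has positive measure.

Proof of Claim:\quad Relabel the coordinates so that
$\{j_1,\dots,j_s\}=\{1,\dots,r\}$, and fix arbitrary values for all other
coordinates. We shall find $z_1,\dots,z_r\in P$ that complete them to a point of
the intersection. Points of $P^r$ have positive mass, so the claim will follow
by Fubini's theorem.

Choose finite sets $W_1,\dots,W_r\subseteq\N$ successively, with
\[|W_p|>2^{m_p},\qquad\text{where }m_p=s\prod_{q<p}|W_q|^2.\]
We pick $z_p\in P\cap W_p^2$ in the order $p=r,r-1,\dots,1$. Suppose that
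$z_{p+1},\dots,z_r$ have been picked. Consider the sets $x_l(z)$, where $j_l=p$
and where $z_q$ ranges over $P\cap W_q^2$ for each $q<p$. They do not depend on
$z_p$, and there are at most $m_p$ of them. So two distinct members of $W_p$
belong to exactly the same ones. Let $z_p$ be this pair. Whatever the later
choices are, the final point lies in $R(x_l,j_l)$ for every $l$ with $j_l=p$.
This proves the claim.

\medskip

By the claim, some ultrafilter $U_0$ on $\mathfrak C$ contains $R(x,j)^\bullet$
whenever $x$ is $j$--free. We now transfer $U_0$ to $I$. By Fact 4 there are
functions $\varphi_j=(a_j,b_j):I\to P$, for $j<\lambda$, and $n:I\to\N$, any
finitely many of which take any prescribed values at a common point. Make the
assignments
\[\{i:\varphi_j(i)=p\}\mapsto\{z:z_j=p\}^\bullet,\qquad\{i:n(i)=k\}\mapsto0.\]
Take finitely many of the sets on the left, each possibly complemented, and
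suppose that the corresponding meet in $\mathfrak C$ is nonzero. Then the sets
$\{i:n(i)=k\}$ occur only complemented, and some $z$ satisfies the remaining
conditions. Choose $i$ so that $\varphi_j(i)=z_j$ for the relevant $j$ and $n(i)$
avoids the relevant $k$. This $i$ lies in the intersection. Hence the
assignments extend to a homomorphism on the algebra generated by these sets. By
Sikorski's theorem that complete Boolean algebras are injective, they extend to
a homomorphism $h:\mathcal P(I)\to\mathfrak C$. Let $U=h^{-1}[U_0]$.

We use the same letters for functions on $I$ and their classes modulo $U$. The
hyperinteger $n$ is infinite. So $U$ is countably incomplete, and the ultrapower
is $\aleph_1$--saturated.

For fixed $j$, the elements $\{z:z_j=p\}^\bullet$, $p\in P$, have supremum $1$.
A value of $h$ can therefore be computed below each of them separately. Where
$\varphi_j(i)=(a,b)$, the condition $n(i)\leq\max(a_j(i),b_j(i))$ becomes
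$n(i)\leq\max(a,b)$, and $h$ sends the latter to $0$. So $a_j$ and $b_j$ are
distinct elements of $n$.

Finally, let an internal subset of $\sN$ be given by $\langle B_i:i\in I\rangle$.
Choose $X_k$ with $X_k^\bullet=h(\{i:k\in B_i\})$, and let
$x=\langle X_k:k\in\N\rangle$. Where $\varphi_j(i)=(a,b)$, the set
\[E_j=\{i:B_i\text{ does not separate }\varphi_j(i)\}\]
agrees with $\{i:a\in B_i\leftrightarrow b\in B_i\}$. Hence
$h(E_j)=R(x,j)^\bullet$. So $E_j\in U$ whenever $x$ is $j$--free, and this covers
all but countably many $j$.\done

To combine twins with the isomorphism property we use automorphisms. Let $G$ be
the direct sum of copies $G_j$, $j<\lambda$, of
$\operatorname{Aut}(\mathbb Q,<)$. When $G$ acts on a set, let $\supp(a)$ be the
set of $j$ such that some member of $G_j$ moves $a$. Call $a$ {\em tame} if
$|\supp(a)|<\theta$ and the stabilizer of $a$ in each $G_j$ is open. Translates
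of tame elements are tame. So are the values of an equivariant function at
finite tuples of tame elements.

\begin{lemma}
Let $\cL$ be a language, and let $G$ act on a set $C$ of new constants, all of
them tame. Let $T$ be a consistent $G$--invariant set of
$\cL\cup C$--sentences that provides a Skolem function in $\cL$ for every
$\cL$--formula. Then $T$ has a model, generated by the constants, on which $G$
acts by $\cL$--automorphisms, compatibly with its action on $C$. Every element
of this model is tame.
\end{lemma}

\head{Proof:}
The group $G$ acts on the compact space of completions of $T$. Each $G_j$ acts
continuously, because every sentence has an open stabilizer in $G_j$. The
groups $G_j$ commute. So the set of points fixed by finitely many of them is
closed and invariant under the others. By Fact 5 and induction, these sets are
nonempty. By compactness, $T$ has a $G$--invariant completion $T'$.

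In a model of $T'$ take the Skolem hull of the constants. Define
$g\cdot t(c_1,\dots,c_k)=t(gc_1,\dots,gc_k)$ for $\cL$--terms $t$. The invariance
of $T'$ makes this a well--defined action by $\cL$--automorphisms. Each element
is the value of a term at tame constants, so it is tame.\done

\begin{theorem}
If $\lambda=\lambda^{<\theta}\geq|V|$, then there is a $\theta$--saturated
nonstandard universe with $\lambda$ internal objects that satisfies $\IP_\theta$
and in which every infinite internal set has $(\theta,\lambda)$--twins.
\end{theorem}

\head{Proof:}
We build increasing languages $\cL_\alpha$ and $\cL_\alpha$--structures
$\M_\alpha$, for $\alpha\leq\theta$, all of size at most $\lambda$. Each
$\M_\alpha$ has Skolem functions, and $G$ acts on it by automorphisms with every
element tame. For $\alpha<\beta$, $\M_\alpha$ is an elementary substructure of the
$\cL_\alpha$--reduct of $\M_\beta$, and the actions agree. At limit stages we
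take unions.

Let $\cL_0$ be the language of a Skolem expansion of $(V,\in,v)_{v\in V}$. Add to
the theory of that expansion axioms saying that new constants $c_{j,q}$, for
$j<\lambda$ and $q\in\mathbb Q$, are distinct members of $\N$. Let $g\in G_j$
send $c_{j,q}$ to $c_{j,g(q)}$ and fix the constants with other first indices.
Lemma 2 gives $\M_0$.

In an elementary extension of $V$, call an element internal if it belongs to one
of the standard finite levels of the superstructure. The internal elements form
a nonstandard universe [CK, \S4.4]. A {\em task} over such a model is either

(a) a sequence of fewer than $\theta$ internal sets with the finite intersection
property, or

(b) a pair of elementarily equivalent internally presented structures, whose
symbols are indexed by an ordinal less than $\theta$.

\noindent Being a task is preserved in elementary extensions, and in elementary
submodels that contain the data. Apart from its kind and a list of arities, a
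task over $\M_\alpha$ is a sequence of fewer than $\theta$ elements of
$\M_\alpha$. So there are at most $\lambda$ tasks, and $G$ acts on them.

Given $\M_\alpha$, form $\cL_{\alpha+1}$ by adding a binary function symbol
$F_\alpha$ and new Skolem functions. Let $C$ consist of names for the elements
of $\M_\alpha$ and a constant $c_\tau$ for each tame task $\tau$, with
$gc_\tau=c_{g\tau}$. Let $T$ consist of the elementary diagram of $\M_\alpha$, the
Skolem axioms, and sentences expressing the following for each tame $\tau$:

\begin{quote}
in case (a), $c_\tau$ belongs to every set in $\tau$;

\noindent in case (b), $F_\alpha(c_\tau,\cdot)$ maps the first structure of
$\tau$ isomorphically onto the second.
\end{quote}

\noindent This theory is $G$--invariant. To see that it is consistent, take a
finite part of it. By the Keisler--Shelah theorem [Sh], elementarily equivalent
structures have isomorphic ultrapowers by a common ultrafilter. Isomorphisms
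persist in further ultrapowers. So finitely many successive ultrapowers of
$\M_\alpha$ make all the pairs that are mentioned isomorphic. Interpret their
constants by distinct elements and define $F_\alpha$ accordingly. The finitely
many requirements of kind (a) are met by the finite intersection property, and
Skolem functions can then be chosen. Lemma 2 gives $\M_{\alpha+1}$.

Let $G^0$ be the direct sum of the pointwise stabilizers of $\{0,1\}$ in the
groups $G_j$. Let $\M$ consist of the elements of $\M_\theta$ fixed by $G^0$. It
is closed under all functions of $\cL_\theta$, so $\M\preccurlyeq\M_\theta$. It
contains $V$ and all $c_{j,0}$ and $c_{j,1}$. Let $\sV$ be its internal part,
which has size $\lambda$.

Let $\tau$ be a task over $\M$. Since $\theta$ is regular, $\tau$ is a task over
some $\M_\alpha$ with $\alpha<\theta$, and $|\supp(\tau)|<\theta$. Also $\tau$ is
fixed by $G^0$, which meets each $G_j$ in an open subgroup. So $\tau$ is tame and
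$c_\tau\in\M$. The sentences about $c_\tau$ hold in $\M$ by elementarity. Hence
$\sV$ is $\theta$--saturated and satisfies $\IP_\theta$.

Now let $A$ be an infinite internal set of $\sV$. As structures for the empty
language, $\sN$ and $A$ form a task $\tau$. So $F_\alpha(c_\tau,\cdot)$ is a
bijection from $\sN$ to $A$ for some $\alpha$. Put
\[a_j=F_\alpha(c_\tau,c_{j,0}),\qquad b_j=F_\alpha(c_\tau,c_{j,1}).\]
These are distinct elements of $A$. Let $B$ be internal, and let
$j\notin\supp(B)\cup\supp(c_\tau)$. Any $g\in G_j$ with $g(0)=1$ acts as an
automorphism of $\M_\theta$ that fixes $B$ and $c_\tau$, and so sends $a_j$ to
$b_j$. Thus $B$ does not separate $(a_j,b_j)$. Fewer than $\theta$ indices $j$
were excluded.\done

\head{Proof of the Main Theorem:}
Each of (3) and (4) implies (2), and (2) implies (1) by Fact 3. Assume (1). For
(3), apply Theorem 3 with $2^{|I|}\geq|\Sigma|$. The set $\{0,1\}^{n\times n}$
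is an ultraproduct of finite sets, and the identity map is a random matrix on
it. Lemma 1 makes $Y$ an image of this space. For (4), apply Theorem 4 with
$\theta=\aleph_1$ and $\lambda=\lambda^{\aleph_0}\geq|V|+|\Sigma|$, and use
Lemma 1 again.\done

\head{Remarks:}
(1) The Main Theorem cannot be proved by taking a sufficiently saturated
universe. Let $Y=\mathfrak c^+$, with measure $0$ on the bounded sets and $1$ on
their complements. This space is countably compact. Suppose $f$ exhibits it as
an image of a $\mathfrak c^{++}$--compact space. For $\alpha<\mathfrak c^+$ choose
a member of the compact class, of positive measure, on which $f\geq\alpha$.
Among any $\mathfrak c^+$ sets of positive measure there are $\mathfrak c^+$ with
the finite intersection property [F1, \S525]. At a common point of these, $f$
could have no value. So $Y$ is not an image of a compact measure, or of a Loeb
space in any $\mathfrak c^{++}$--saturated universe.

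(2) Theorem 2 combines the usual realization argument for compact measures
[F1, \S343] with the device of shrinking sets by a prescribed family, as in
[JS2, Theorem 2]. Pairs of sets that given ultrafilters cannot tell apart occur
in [JS2, Theorem 8]. The transfer of an ultrafilter from a complete Boolean
algebra in Theorem 3 is a standard method (see [MS]), and the claim in that proof
is a hat--guessing argument. Lemma 2 is a form of the Ehrenfeucht--Mostowski
construction. Resplendent models generated by indiscernibles were built by
Schmerl [Sc].

\section{The applications}

The first application concerns the theorem of [R3]. Consider these two
statements about a Loeb space.

\begin{quote}
(U) If every subfamily of a disjoint family of null sets has measurable union,
then the union of the whole family is null.

\smallskip

\noindent (L) Every measurable function into a metric space takes almost all of
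its values in a separable subspace.
\end{quote}

\noindent Statement (L) is what reduces the lifting theorem for metric spaces to
the classical separable case.

\begin{application}
The following conditions are equivalent:

(1) no cardinal $\kappa\geq\theta$ is measurable,

(2) {\rm(U)} and {\rm(L)} hold for all Loeb spaces in all $\theta$--saturated
universes,

(3) every $\theta$--saturated universe satisfying $\IP_\theta$ has an atomless
Loeb space for which {\rm(U)} or {\rm(L)} holds.

\noindent Moreover, if $\kappa$ is measurable, then both statements fail for an
ultraproduct of finite sets indexed by $\kappa$.
\end{application}

\head{Proof:}
Clearly (2) implies (3). Suppose that $\kappa\geq\theta$ is measurable, and let
$W$ be a $\kappa$--complete nonprincipal ultrafilter on $\kappa$. The two--valued
measure on $\mathcal P(\kappa)$ given by $W$ is $\theta$--compact, as the class
$W$ shows. Take the universe of Theorem 4 with $\lambda\geq2^\kappa$, and any
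atomless Loeb space $\Omega$ in it. Lemma 1 gives a measure--preserving
$f:\Omega\to\kappa$. Its fibers are null, and every union of fibers is
measurable. So (U) fails. If $\kappa$ has the discrete metric, then $f$ also
violates (L). Thus (3) implies (1). Using Theorem 3 with $I=\kappa$ in place of
Theorem 4 gives the last assertion.

It remains to derive (2) from (1). This uses familiar arguments (compare [F2] and
[R3]), which we include to show that the bound on $\kappa$ is exact. Suppose
$\langle E_i:i\in I\rangle$ violates (U) in a $\theta$--saturated universe. Then
\[m(J)=\mu_L\Bigl(\bigcup_{i\in J}E_i\Bigr)\]
is a nonzero measure on $\mathcal P(I)$ that vanishes on points.

\medskip

Case 1:\quad $m$ is atomless.

There is $g:I\to\{0,1\}^{\N}$ with null fibers. Put $h(x)=g(i)$ for $x\in E_i$.
All preimages under $h$ are measurable, and its fibers are null. Split
$\{0,1\}^{\N}$ into two Bernstein sets, so that neither part contains an
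uncountable closed set. For one of the parts, say $B$, the set $h^{-1}[B]$ has
positive measure. For $k\in\N$ and $e\in\{0,1\}$ choose $D_k^e\in\B$ inside
$\{x\in h^{-1}[B]:h(x)(k)=e\}$. We take these sets so large that
$D=\bigcap_k(D_k^0\cup D_k^1)$ has positive measure.

If $y$ is in the closure of $h[D]$, then the sets $D_k^{y(k)}$ have the finite
intersection property. A common point $x$ of them lies in $D$ and has $h(x)=y$.
So $h[D]$ is a closed subset of $B$, and is therefore countable. But then $D$ is
null, a contradiction.

\medskip

Case 2:\quad $m$ has an atom.

The subsets of the atom that have its full measure form a countably complete
nonprincipal ultrafilter. Its completeness $\kappa$ is a measurable cardinal, so
$\kappa<\theta$. Choose a decreasing sequence
$\langle J_\alpha:\alpha<\kappa\rangle$ in this ultrafilter with empty
intersection. All $m(J_\alpha)$ have the same value $2\varepsilon>0$. Choose
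$D_\alpha\in\B$ inside $\bigcup_{i\in J_\alpha}E_i$ with
$\mu_L(D_\alpha)>\varepsilon$.

Measurable cardinals are Ramsey. So there is $X\subseteq\kappa$ of size $\kappa$
such that, for each $k\in\N$, either all or none of the $k$--term subfamilies of
$\langle D_\alpha:\alpha\in X\rangle$ have a common point. Among more than
$k/\varepsilon$ sets of measure greater than $\varepsilon$, some $k$ have a
common point. So the first alternative always holds. By $\theta$--saturation,
some point lies in every $D_\alpha$ with $\alpha\in X$. It lies in exactly one
$E_i$, and this $i$ belongs to every $J_\alpha$, a contradiction.

\medskip

This proves (U). For (L), let $f$ be a measurable function into a metric space
$Y$, and let $O$ be the union of the open sets with null preimage. By A.~H.~Stone's
theorem, this cover of $O$ has an open refinement that is a countable union of
disjoint families. Applying (U) to the preimages of each family shows that
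$f^{-1}[O]$ is null. Every ball with center in $Y\smallsetminus O$ has a preimage
of positive measure. So each uniformly separated subset of $Y\smallsetminus O$ is
countable, and $Y\smallsetminus O$ is separable.\done

\head{Remark:}
If $V$ is chosen to contain $\kappa$, then the function $f:\Omega\to\kappa$ above
has no lifting. Indeed, a lifting would take only standard values on some
internal set of positive measure. An internal set of standard elements is
finite, so some fiber of $f$ would have positive measure. Thus the lifting
theorem for all metric spaces holds in all $\aleph_1$--saturated universes, over
all superstructures, if and only if there is no measurable cardinal.

\medskip

The second application concerns the theorem of [J]. It needs no large cardinal.

\begin{application}
There is a $\theta$--saturated universe satisfying $\IP_\theta$ in which, for
every atomless Loeb space $\Omega$, some measure--preserving automorphism of the
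measure algebra is induced by no map $\Omega\to\Omega$.
\end{application}

\head{Proof:}
Fix $\chi=\chi^{\aleph_0}\geq|V|+\theta$, and let $\lambda=2^\chi$. Then
$\lambda^{<\theta}=\lambda^\chi=\lambda$.

\head{Claim:} Let $m$ be a finitely additive probability measure on a Boolean
algebra of size at most $\lambda$. There are at most $\chi$ ultrafilters on the algebra
whose union contains every element of positive measure.

Proof of Claim:\quad Extend $m$ to a measure on the Stone space. Fact 1 then
gives a measure--preserving homomorphism $e$ from the algebra to
$\mathfrak B_\lambda$. Take $\rho$ from Fact 2 for the completed product measure
on $\{0,1\}^\lambda$. If $m(B)>0$, then $\rho(e(B))$ contains a nonempty set that
depends on countably many coordinates. By Fact 4, some
$Q\subseteq\{0,1\}^\lambda$ of size $\chi$ meets every such set. The
ultrafilters $\{B:y\in\rho(e(B))\}$, for $y\in Q$, prove the claim.

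\medskip

Repeat the construction of Theorem 4 with $G$ acting trivially, so that all tasks
are tame and $\M=\M_\theta$. Make one addition at each successor step. For every
internal probability space $(\Omega,\B,\mu)$ of $\M_\alpha$, apply the claim to
the standard part of $\mu$. For each of the resulting ultrafilters add a
constant, with axioms placing it in every member of that ultrafilter. These
axioms are finitely satisfiable, just as those of kind (a) were, and at most $\lambda$
constants are added. The resulting universe has size $\lambda$, is
$\theta$--saturated, and satisfies $\IP_\theta$. In particular, all its infinite
internal sets have cardinality $\lambda$.

Let $\Omega$ be an atomless Loeb space in this universe. Let $X$ be the set of
points added for it at all stages. Then $|X|\leq\chi$, and $X$ meets every member
of $\B$ of positive Loeb measure. So $X$ is not null.

Next we identify the measure algebra, which has at most $\lambda$ elements. A
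random matrix provides independent sets $A_j$, $j<\lambda$, of measure $1/2$. Let
$r_j$ be $1$ on $A_j$ and $-1$ elsewhere. The products $r_jr_k$, $j<k$, are
orthonormal. So, given $E$ of positive measure, Bessel's inequality shows that
$\int_Er_jr_k=0$ for all but countably many pairs. Hence
\[\mu_L(E\cap(A_j\triangle A_k))=\mu_L(E)/2\]
for all distinct $j,k$ outside a countable set. Every nonzero principal ideal
therefore has metric density $\lambda$, and so Maharam type $\lambda$. By Fact 1
the algebra is isomorphic to $\mathfrak B_\lambda$. Let $B_j\in\B$ correspond to
the $j$th coordinate event.

For each $u\subseteq\lambda$ there is a measure--preserving automorphism $\pi_u$
that complements $B_j^\bullet$ for $j\in u$ and fixes it for $j\notin u$. Suppose
$f_u$ and $f_v$ induce $\pi_u$ and $\pi_v$, and let $j\in u\triangle v$. For
almost every $x$, exactly one of $f_u(x)$ and $f_v(x)$ lies in $B_j$. Since $X$ is
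not null, $f_u$ and $f_v$ differ somewhere on $X$. There are at most
$\lambda^\chi=\lambda$ maps from $X$ to $\Omega$. So at most $\lambda$ of the
$2^\lambda$ automorphisms $\pi_u$ are induced by maps.\done

\head{Remark:}
The universes of Theorem 4 behave in the opposite way. Taking $Y=\Omega$ and
$\K=\B$ in Theorem 2, we see that there every measure--preserving automorphism of
an atomless Loeb algebra is induced by a map. The same holds for the space
$\{0,1\}^{n\times n}$ in the ultrapower of Theorem 3. With $I=\N$ this gives, in
ZFC, an atomless ultraproduct of countably many finite sets with that property.
We do not claim that these maps are bijections.

\end{document}
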